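\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[$M$-ideals and the parallelogram law]{$M$-ideals in real operator algebras\\ via the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L07, 47L30; Secondary 17C65, 46B04}
\keywords{$M$-ideal, real operator algebra, Jordan operator algebra, real TRO}

\begin{abstract}
Blecher, Neal, Peralta and Su proved that the $M$-ideals in an approximately unital real operator algebra, or real Jordan operator algebra, are the approximately unital closed ideals, and they described the $M$-summands. We give a short proof of their theorem. It rests on the parallelogram law and one product of a row with a column, and it uses neither states nor complexification. The same estimate shows that $M$-ideals in real TROs are triple ideals.
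\end{abstract}

\maketitle

\section{Introduction}

The $M$-ideals of Alfsen and Effros \cite{AE} are defined by the norm alone, but in algebras of operators they have an algebraic description. Over the complex field this was shown for C$^*$-algebras by Smith and Ward \cite{SW}, for unital operator algebras by Effros and Ruan \cite{ER} (see also \cite[Theorem 4.8.5]{BLM}), and for Jordan operator algebras by Blecher and Wang \cite[Theorem 3.25]{BW}. The real case is due to Blecher, Neal, Peralta and Su. They first treated real JB$^*$-triples, including real C$^*$-algebras, using the facial structure of the unit ball \cite{BNPS1}. They then treated real operator algebras and Jordan operator algebras \cite[Theorem 3.2]{BNPS2}. The latter theorem is the subject of this note, and theirs is the only earlier proof of it that we know.

The difficulty is to show that if $P$ is an $M$-projection on a unital algebra, then $z=P(\one)$ is a projection. In \cite{BNPS2} one computes in the complexification with states taking the value $1$ at $z$, and then reaches all states by decomposing them with the $L$-projection $P^*$. Real states do not separate points, so this shows only that $z(\one-z)$ is skew, and a positivity argument is needed to finish. We replace all of these steps by the observation that, for Hilbert space operators,
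\[
\|a\pm b\|\le 1\quad\Longrightarrow\quad \|a\pm\tfrac12 b^2\|\le 1 .
\]
Since $\one$ is an extreme point of the unit ball, this forces $z^2$ into the range of $P$ and $(\one-z)^2$ into its kernel. The equation $z^2=z$ follows at once.

The remaining steps follow the usual route. The deduction of centrality from the fact that $z$ is a projection is as in \cite{BNPS2}. The relation between approximately unital ideals and central projections in the bidual is in \cite[Lemma 4.1 and Proposition 4.8]{BT}. We prove these steps too, so that no result of \cite{BNPS1,BNPS2,BT} is assumed.

Section \ref{prelim} collects what we need about biduals and approximate identities. The theorem is proved in Section \ref{main}, where Remark \ref{reading} explains how one of its clauses has to be read in the Jordan case. Section \ref{tro}, which is not needed for the theorem, applies the same estimate to real TROs. These were covered by \cite{BNPS1}, but not by the method of \cite{BNPS2}.

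We now fix notation. Scalars are real, $\Ball(X)$ is the closed unit ball of $X$, and an inequality containing $\pm$ is meant for both signs. A \emph{projection} in a C$^*$-algebra is a selfadjoint idempotent, or equivalently a contractive idempotent. An idempotent linear map $P$ on a normed space $X$, with complement $Q=I-P$, is an \emph{$M$-projection} if $\|x\|=\max\{\|Px\|,\|Qx\|\}$ for all $x\in X$. Then $Q$ is an $M$-projection too, both maps are contractive, and
\begin{equation}\label{M}
\|Px+Qy\|\le 1,\qquad x,y\in\Ball(X).
\end{equation}
The range of $P$ is an \emph{$M$-summand}. A closed subspace $J$ of a Banach space $X$ is an \emph{$M$-ideal} if $J^{\perp\perp}$ is an $M$-summand in $X^{**}$; see \cite{HWW}. For an operator space $X$, the \emph{complete} versions of these notions are obtained by requiring that $P$, applied entrywise, be an $M$-projection on the $n\times n$ matrices for every $n$.

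\section{Preliminaries on real Jordan operator algebras}\label{prelim}

A \emph{real operator algebra} is a closed subalgebra $A$ of a real C$^*$-algebra $B$. A \emph{real Jordan operator algebra} is a closed subspace $A$ of $B$ which is closed under $a\circ b=\frac12(ab+ba)$. A \emph{Jordan ideal} is a subspace $J$ of $A$ with $A\circ J\subset J$. We give $A$ the matrix norms inherited from $B$, and we may assume that $A$ generates $B$ as a C$^*$-algebra.

We use the following standard facts. The bidual $B^{**}$ is a unital real C$^*$-algebra containing $B$ as a $*$-subalgebra, so it may be represented faithfully and unitally on a real Hilbert space. Its involution is weak$^*$ continuous and its product is separately weak$^*$ continuous \cite{Li}. Juxtaposition always denotes this product, the \emph{C$^*$-product}. If $X$ is a closed subspace of $B$, then $X^{**}$ is completely isometric to the weak$^*$ closure $X^{\perp\perp}$ of $X$ in $B^{**}$, and $X^{\perp\perp}\cap B=X$ (see \cite[Section 1.4]{BLM}, and \cite{B} for real scalars). We identify $X^{**}$ with $X^{\perp\perp}$.

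By separate weak$^*$ continuity, $A^{**}$ is a (Jordan) subalgebra of $B^{**}$, and $J^{\perp\perp}$ is a (Jordan) ideal in $A^{**}$ whenever $J$ is one in $A$. The \emph{multipliers} and \emph{Jordan multipliers} of $A$ are
\[
{\rm M}(A)=\{\eta\in A^{**}:\eta A+A\eta\subset A\},\qquad
{\rm JM}(A)=\{\eta\in A^{**}:\eta\circ A\subset A\}.
\]

We call $A$ \emph{approximately unital} if it satisfies the conditions of the next lemma. The lemma is known (cf.\ \cite[Lemma 4.1]{BT}), and shows that the customary definitions agree.

\begin{lemma}\label{cai}
For a real Jordan operator algebra $A$ the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item There is a net $(e_t)$ in $\Ball(A)$ with $e_ta\to a$ and $ae_t\to a$ for all $a\in A$.
\item There is a net $(e_t)$ in $\Ball(A)$ with $e_t\circ a\to a$ for all $a\in A$.
\item There is a projection $e\in A^{**}$ with $ex=xe=x$ for all $x\in A^{**}$.
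\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Given (ii), let $e$ be a weak$^*$ cluster point of $(e_t)$. Then $ex+xe=2x$ for $x\in A$, hence for $x\in A^{**}$. Taking $x=e$ shows that the contraction $e$ is a projection. Multiplying the equation by $e$ on either side gives $ex=exe=xe$, and (iii) follows.

Given (iii), Goldstine's theorem provides a net in $\Ball(A)$ with weak$^*$ limit $e$. So for $a_1,\dots,a_n\in A$ the convex set
\[
\{(ua_k-a_k,\ a_ku-a_k)_{k=1}^n : u\in\Ball(A)\}\subset B^{2n}
\]
has $0$ in its weak closure, and therefore in its norm closure. This gives (i).
\end{proof}

A projection in $B^{**}$ which commutes with $A$, or acts as an identity on $A$, does the same for the adjoints of elements of $A$. Hence it does so for $B$, and for $B^{**}$. In particular, if $A$ is approximately unital then $A^{**}$ contains the identity $\one$ of $B^{**}$.

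\section{$M$-ideals in operator algebras}\label{main}

\begin{lemma}\label{par}
Let $a,b$ be operators on a real Hilbert space $H$ with $\|a\pm b\|\le1$.
\begin{enumerate}[{\rm(i)}]
\item $a^*a+b^*b\le\one$ and $aa^*+bb^*\le\one$.
\item If $a$ is a projection then $ab=ba=0$. In particular, if $a=\one$ then $b=0$.
\item $\|a\pm\frac12\,byb\|\le1$ for every contraction $y$ on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Average the two inequalities $(a\pm b)^*(a\pm b)\le\one$, and do the same for $(a\pm b)(a\pm b)^*\le\one$.

(ii) Multiplying the inequalities in (i) by $a$ on both sides gives $(ba)^*(ba)\le0$ and $(ab)(ab)^*\le0$.

(iii) We have
\[
2a\pm byb=\begin{bmatrix}\one&a&b\end{bmatrix}\begin{bmatrix}a\\ \one\\ \pm yb\end{bmatrix}.
\]
The row has norm $\|\one+aa^*+bb^*\|^{1/2}$ and the column has norm $\|a^*a+\one+b^*y^*yb\|^{1/2}$. By (i), both are at most $\sqrt2$.
\end{proof}

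Parts (i) and (ii) are standard, and (ii) is the case of \cite[Lemma 3.1]{BNPS2} for projections. Part (iii) is an operator form of the inequality $s+\frac12(1-s^2)\le1$. Perturbations of this kind are familiar from the study of extreme points of unit balls, going back to Kadison \cite{K}. What is new here is the following use of it.

\begin{proposition}\label{key}
Let $A$ be a real linear subspace of $B(H)$ which contains $\one$ and is closed under squares, and let $P$ be an $M$-projection on $A$. Then $z=P(\one)$ is a projection, and $Px=zx=xz$ for all $x\in A$.
\end{proposition}

\begin{proof}
Put $Q=I-P$ and $w=Q(\one)=\one-z$. By \eqref{M} we have $\|z\pm w\|\le1$, so $z\pm\frac12w^2\in\Ball(A)$ by Lemma \ref{par}(iii). Using \eqref{M} again,
\[
\|\one\pm\tfrac12P(w^2)\|=\|P(z\pm\tfrac12w^2)+Q(\one)\|\le1 .
\]
Thus $P(w^2)=0$ by Lemma \ref{par}(ii). Exchanging $P$ and $Q$ gives $Q(z^2)=0$. Since $z+w=\one$, we have $z-w=z^2-w^2$, and applying $P$ to this equation yields $z=z^2$. So the contractions $z$ and $w$ are projections.

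For $x\in\Ball(A)$ we have $\|z\pm Qx\|\le1$ and $\|w\pm Px\|\le1$ by \eqref{M}. By Lemma \ref{par}(ii), $z$ annihilates $Qx$ and $w$ annihilates $Px$, on both sides. Hence $zx=z(Px)=Px$, and likewise $xz=Px$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{BNPS2}}]\label{mid}
Let $A$ be an approximately unital real operator algebra (resp.\ Jordan operator algebra), generating the real C$^*$-algebra $B$, and let $J$ be a closed subspace of $A$.
\begin{enumerate}[{\rm(1)}]
\item $J$ is an $M$-ideal if and only if it is a complete $M$-ideal, and if and only if it is an approximately unital ideal (resp.\ Jordan ideal) in $A$. In this case $J=A\cap K$ for a closed two-sided ideal $K$ of $B$. In particular $J$ is an ideal for the C$^*$-product: every element of $A$ in the closed span of $AJ$, $JA$ and $AJA$ belongs to $J$.
\item $J$ is an $M$-summand if and only if it is a complete $M$-summand, and if and only if $J=Ae$ for a projection $e\in{\rm M}(A)$ which commutes with $A$. Here ${\rm M}(A)$ may be replaced by ${\rm JM}(A)$, and $Ae$ is an ideal (resp.\ Jordan ideal).
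\end{enumerate}
\end{theorem}

\begin{proof}
Call a projection $e\in A^{**}$ \emph{central} if it commutes with $A$, and hence with $B^{**}$. For such $e$ the map $x\mapsto ex=e\circ x$ takes $A^{**}$ into itself. It is a complete $M$-projection, since $e\otimes I_n$ is a central projection in the C$^*$-algebra $M_n(B^{**})$. By Proposition \ref{key}, applied to $A^{**}\subset B^{**}$, every $M$-projection on $A^{**}$ is of this form.

(1) By the last paragraph, being an $M$-ideal and being a complete $M$-ideal are both equivalent to
\begin{equation}\label{supp}
J^{\perp\perp}=eA^{**}\quad\text{for a central projection } e\in A^{**}.
\end{equation}
Suppose that \eqref{supp} holds. Then $J^{\perp\perp}$ is a (Jordan) ideal in $A^{**}$ with identity $e$. So $J=A\cap J^{\perp\perp}$ is a (Jordan) ideal in $A$, and it is approximately unital by Lemma \ref{cai}. Moreover $K=\{b\in B: eb=b\}$ is a closed two-sided ideal of $B$, and $A\cap K=A\cap eA^{**}=J$.

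Conversely, let $J$ be an approximately unital Jordan ideal; this includes the associative case. Let $e\in J^{\perp\perp}$ be the projection given by Lemma \ref{cai}(iii) for $J$. If $x\in A^{**}$ then $ex+xe\in J^{\perp\perp}$, so
\[
e(ex+xe)=ex+xe=(ex+xe)e .
\]
These equations say that $xe=exe=ex$. Thus $e$ is central, and \eqref{supp} follows from
\[
eA^{**}=e\circ A^{**}\subset J^{\perp\perp}=eJ^{\perp\perp}\subset eA^{**}.
\]

(2) For a central projection $e$ we have $ea=ae=e\circ a$ for $a\in A$. So the conditions $e\in{\rm M}(A)$, $e\in{\rm JM}(A)$ and $Ae\subset A$ are equivalent. When they hold, $Ae$ is clearly a (Jordan) ideal, and multiplication by $e$ restricts to a complete $M$-projection of $A$ onto $Ae$.

It remains to show that every $M$-summand has this form. If $P$ is an $M$-projection on $A$, then $P^{**}$ is an $M$-projection on $A^{**}$, because $(X\oplus_\infty Y)^{**}=X^{**}\oplus_\infty Y^{**}$. So $P^{**}$ is multiplication by a central projection $e$, and $Ae=P(A)\subset A$.
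\end{proof}

\begin{remark}\label{reading}
In \cite{BNPS2} the last clause of (1) is phrased as the inclusion of $AJ+JA$ and $AJA$ in $J$. In the Jordan case this must be understood as referring to those elements which lie in $A$, as in the statement above. Without that proviso it fails already for $J=A$, when $A$ consists of the symmetric real $2\times2$ matrices. The proviso is automatic if $A$ is a subalgebra of $B$. It is also automatic for the elements $aj+ja$, $aja$ and $ajb+bja$, where $a,b\in A$ and $j\in J$.
\end{remark}

\section{$M$-ideals in real TROs}\label{tro}

A \emph{real TRO} is a closed subspace $Z$ of a real C$^*$-algebra $B$ such that $xy^*u\in Z$ for all $x,y,u\in Z$. There is now no identity, but any extreme point of the bidual ball can take its place. This gives the harder half of the characterization of $M$-ideals in \cite{BNPS1} for these spaces.

\begin{proposition}
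Let $J$ be an $M$-ideal in a real TRO $Z$. If $x,y,u\in Z$ and at least one of them lies in $J$, then $xy^*u\in J$.
\end{proposition}

\begin{proof}
By separate weak$^*$ continuity, $W=Z^{**}\subset B^{**}$ is a real TRO. Let $P$ be an $M$-projection of $W$ onto $U=J^{\perp\perp}$, and put $Q=I-P$ and $V=Q(W)$. By the Krein--Milman theorem $\Ball(W)$ has an extreme point $v$, and by \eqref{M} the element $z=Pv$ is extreme in $\Ball(U)$. For $b\in\Ball(V)$ and $y\in\Ball(W)$, Lemma \ref{par}(iii) gives $\|z\pm\frac12by^*b\|\le1$. Hence $\|z\pm\frac12P(by^*b)\|\le1$, and so $by^*b\in V$. By symmetry, $ay^*a\in U$ for all $a\in U$ and $y\in W$.

Fix $a\in U$ and $b\in\Ball(V)$. By what was just shown, $a(a^*a)^k\in U$ for all $k\ge0$. Polynomial approximation then shows that for $t>0$ the contraction
\[
a_t=a(t\one+a^*a)^{-1/2}=(t\one+aa^*)^{-1/2}a
\]
lies in $U$. By Lemma \ref{par}(i),
\[
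b^*b\le\one-a_t^*a_t=t(t\one+a^*a)^{-1},\qquad\text{so}\qquad ab^*ba^*\le t\,a_ta_t^*\le t\one .
\]
Letting $t\to0$ gives $ab^*=0$. The other inequality in Lemma \ref{par}(i) gives $b^*a=0$ in the same way. Thus $U$ is contained in
\[
N=\{c\in W: cb^*=b^*c=0\text{ for all }b\in V\}.
\]
In fact $U=N$: if $c\in N$ then $Qc=c-Pc\in N\cap V$, so that $(Qc)^*Qc=0$.

Now expand $xy^*u$ using $W=U\oplus V$. Every term with factors from both summands vanishes, and there is no term with all three factors from $V$. Hence $xy^*u=(Px)(Py)^*(Pu)\in N=U$, and so $xy^*u\in Z\cap U=J$.
\end{proof}

\end{document}
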